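\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\del}{\partial}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sDeg}{\mathrm D^{\mathrm{sym}}}
\newcommand{\rev}{\mathrm r}
\newcommand{\trp}{\mathrm t}

\title[Acyclicity of symmetry sub-complexes]{A short proof of the acyclicity of simplicial and cubical symmetry sub-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05E99, 55U15}
\keywords{Simplicial set, cubical set, symmetry, homology, random-to-top shuffle}

\begin{document}

\begin{abstract}
Greene, Welker and Wille proved that in characteristic $0$ the chains $x-\sgn(t)tx$ of a simplicial or cubical module with symmetries $t$ span an acyclic sub-complex. We give a short proof of their theorems. Coning a simplex to each of its own vertices defines a map $h$ for which $\del h+h\del$ is the Laplacian of a Cayley graph of the symmetric group, twisted by the sign. This operator has the symmetry sub-complex as its image and is invertible on it, which forces acyclicity. The same argument applies to cubes. For reversals alone we give a contraction which only requires $2$ to be invertible.
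\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about simplicial and cubical modules on which the symmetries of the simplex or of the cube act, as in \cite{Grandis,GrandisMauri}. Greene, Welker and Wille \cite{GWW} showed that over a field of characteristic $0$ one may identify each chain $x$ with $\sgn(t)tx$, for all symmetries $t$, without changing the homology. We give a simpler proof of their two main results, stated below as Theorems~\ref{mainSimp} and~\ref{mainCub}. It includes their refinement to characteristic $\neq2$ for cubical modules with reversals.

The classical prototype is the comparison of the ordered and the oriented chains of a simplicial complex \cite{ES}. There one checks that a comparison map commutes with the differential and then builds a homotopy recursively from cones. See \cite{Gaillard} for a concise account, and \cite{Barr} for singular chains. Godement \cite[p.~59]{Godement} raised the question for general simplicial modules with symmetries, and the examples in \cite[Section~5]{GWW} show that the answer is negative over $\mathbb Z$. The cubical theorem underlies recent computations of the discrete homology of graphs, see \cite{EKK}.

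The proof in \cite{GWW} is organized around the antisymmetrizer. It determines how the differential commutes with the partial antisymmetrizers along a tower of subgroups, and assembles these into a telescoping homotopy. This is done once for permutations and once for reversals, and a functor from cubical to simplicial modules carries the first case over to cubes. We do not compare the identity with the antisymmetrizer at all. For an $n$-simplex $x$ we put
\[
hx=\sum_{j=0}^n x(j,0,1,\dots,n).
\]
A two-line calculation gives $\del h+h\del=\sum_j(1-\sgn(c_j)c_j)$, where $c_j$ moves the $j$-th vertex to the front. All that is needed about the $c_j$ is that they generate the symmetric group. In particular, no group element other than these generators is ever commuted past a face map, and there is no induction. That the chains $x-\sgn(t)tx$ span a sub-complex comes out of the same argument.

Several ingredients have precedents. The sum $\sum_j\sgn(c_j)c_j$ is the signed random-to-top operator, studied for instance in \cite{Grinberg}. Hanlon and Hersh \cite{HH} found the signed random-to-random operator as a Laplacian on the complex of injective words. Discarding the part of a complex on which an operator $\del h+h\del$ is invertible is the basic device of Hodge theory, and Cuntz and Quillen \cite{CQ} use it for the Karoubi operator in cyclic homology. The positivity in Lemma~\ref{lem:criterion} is the usual one for graph Laplacians. From \cite{GWW} we take the idea that connections do for cubes what repeating a vertex does for simplices, and our homotopy for reversals is a close relative of theirs. Reversed connections also appear in \cite{JB}, where they relate a cube in a graph to its reflection. No result of these papers is used in the proofs.

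The paper is organized as follows. Section~\ref{sec:basic} fixes notation and states the two theorems. Section~\ref{sec:criterion} contains a criterion for acyclicity. In Section~\ref{sec:homology} we write down the homotopies and deduce the theorems.

\section{Basic concepts and statement of main results}\label{sec:basic}

Throughout, $R$ is a commutative unital ring and $[n]=\{0,\dots,n\}$, with $[-1]=\emptyset$. A hat marks an omitted entry.

\subsection{Simplex Categories}

A \textsf{symmetric simplicial $R$-module} is a contravariant functor $X$ to $R$-modules from the category of the sets $[n]$, $n\geq-1$, and all maps between them. The unaugmented case is $X([-1])=0$. For $x\in X([n])$ and $i_0,\dots,i_m\in[n]$ we write $x(i_0,\dots,i_m)\in X([m])$ for the pullback of $x$ along $k\mapsto i_k$. By functoriality,
\[
y=x(i_0,\dots,i_m)\quad\text{implies}\quad y(k_0,\dots,k_l)=x(i_{k_0},\dots,i_{k_l}).
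\]
The chain complex $C_*X$ is given by
\[
C_nX=X([n]),\qquad \del x=\sum_{i=0}^n(-1)^i\,x(0,\dots,\widehat i,\dots,n),
\]
and $H_*(X)$ is its homology. A \textsf{symmetry} is a permutation $t$ of $[n]$. It acts by $tx=x(t(0),\dots,t(n))$.

\begin{definition}
The submodule $\sDeg_nX\subseteq C_nX$ is spanned by all $x-\sgn(t)tx$ with $x\in C_nX$ and $t$ a symmetry.
\end{definition}

\begin{theorem}[\cite{GWW}]\label{mainSimp}
Let $R$ be a field of characteristic $0$, or any $\QQ$-algebra, and let $X$ be a symmetric simplicial $R$-module. Then $\sDeg_*X$ is an acyclic sub-complex of $C_*X$. Hence $H_*(X)\cong H_*(C_*X/\sDeg_*X)$, and $[t\alpha]=\sgn(t)[\alpha]$ for every homology class $[\alpha]$ of the quotient and every symmetry $t$.
\end{theorem}

\subsection{Cube Categories}

Fix $\emptyset\neq A\subseteq\{\rev,\trp\}$. The category $\square^A$ has the objects $[1]^n$, $n\geq0$. Its morphisms are the composites of the following maps of sets:
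\begin{itemize}
\item face maps, which insert a coordinate $0$ or $1$, and degeneracies, which delete a coordinate;
\item connections, which replace two adjacent coordinates $u,v$ by their maximum $u\vee v$ or by their minimum;
\item if $\trp\in A$, the transpositions of two adjacent coordinates;
\item if $\rev\in A$, the reversals $v\mapsto1-v$ of one coordinate.
\end{itemize}
The maps of the last two kinds generate the finite group of \textsf{$A$-symmetries} of $[1]^n$. Its character $\sgn$ takes the value $-1$ on each of these generators. A \textsf{cubical $R$-module with $A$-symmetries} is a contravariant functor $X$ from $\square^A$ to $R$-modules.

For a morphism $f$ we express $T=X(f)$ by the formula $(Tx)(v)=x(f(v))$. By functoriality such formulas compose by substitution, as though $x$ were a function on the cube. Thus $d_i^\varepsilon$ substitutes $\varepsilon$ for the $i$-th variable, $t_i$ exchanges the variables in positions $i$ and $i+1$, $r_i$ reverses the $i$-th variable, and
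\[
(\gamma_jx)(v_1,\dots,v_{j-1},u,v_j,\dots,v_n)=x(v_1,\dots,u\vee v_j,\dots,v_n).
\]
If one of the variables does not occur in $f(v)$, then $f$ factors through a degeneracy, and we call $Tx$ \textsf{degenerate}. The chain complex $C_*X$, with homology $H_*(X)$, is given by
\[
C_nX=X([1]^n)/\langle\text{degenerate elements}\rangle,\qquad
\del=\sum_{i=1}^n(-1)^{i-1}\delta_i,\qquad \delta_i=d_i^0-d_i^1 .
\]
If $x$ does not involve its $k$-th variable, then $\delta_kx=0$, while $t_ix$, $r_ix$, $\gamma_ix$, and $d_i^\varepsilon x$ for $i\neq k$, again miss a variable. So $\delta_i$, $t_i$, $r_i$ and $\gamma_i$ are well defined on $C_*X$.

\begin{definition}
The submodule $\Gamma^A_nX\subseteq C_nX$ is spanned by all $x-\sgn(t)tx$ with $x\in C_nX$ and $t$ an $A$-symmetry.
\end{definition}

\begin{theorem}[\cite{GWW}]\label{mainCub}
Let $R$ be a field of characteristic $0$, or any $\QQ$-algebra, and let $X$ be a cubical $R$-module with $A$-symmetries. Then $\Gamma^A_*X$ is an acyclic sub-complex of $C_*X$. Hence $H_*(X)\cong H_*(C_*X/\Gamma^A_*X)$, and $[t\alpha]=\sgn(t)[\alpha]$ for every homology class $[\alpha]$ of the quotient and every $A$-symmetry $t$. For $A=\{\rev\}$ it suffices that $2$ is a unit in $R$.
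\end{theorem}

In both theorems only the first assertion requires proof. The isomorphism then follows from the long exact homology sequence, and $t\alpha=\sgn(t)\alpha$ holds in the quotient by definition.

\section{A criterion for acyclicity}\label{sec:criterion}

\begin{lemma}\label{lem:criterion}
Let $C_*$ be a chain complex of $\QQ$-vector spaces. For each $n$ let $G_n$ be a finite group of automorphisms of $C_n$, and put $D_n=\sum_{g\in G_n}(1-g)C_n$. Suppose there are linear maps $h\colon C_n\to C_{n+1}$ such that, for each $n$,
\[
\del h+h\del=\sum_{j}(1-g_j)\quad\text{on }C_n
\]
for some finite family $(g_j)$ generating $G_n$. Then $D_*$ is an acyclic sub-complex of $C_*$.
\end{lemma}

\begin{proof}
The operator $L=\del h+h\del$ commutes with $\del$ and maps $C_n$ into $D_n$. We claim that it is bijective on $D_n$.

The space $D_n$ is $G_n$-stable, and every element of it lies in a finite-dimensional $G_n$-stable subspace $V\subseteq D_n$, namely the span of its orbit. So it suffices to show that $L$ is injective on each such $V$. Choose a $G_n$-invariant positive definite inner product on $V$. Then
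\[
2\langle Lv,v\rangle=\sum_j\|v-g_jv\|^2\qquad\text{for }v\in V.
\]
If $Lv=0$, then $v$ is fixed by all $g_j$, hence by $G_n$. Since $\sum_{g\in G_n}g$ annihilates $D_n$, we get $|G_n|\,v=0$. This proves the claim.

It follows that $D_*=LC_*$ is a sub-complex and that $L$ is an automorphism of it. So every cycle $z\in D_n$ equals $L^2w$ for a cycle $w\in D_n$. Then $z=L\del hw=\del(Lhw)$, and $Lhw\in D_{n+1}$.
\end{proof}

We will always take for $G_n$ the group of the operators $\sgn(t)t$ on $C_nX$, so that $D_n$ is $\sDeg_nX$ or $\Gamma^A_nX$. If symmetries $t$ generate the symmetry group, then the corresponding operators $\sgn(t)t$ generate $G_n$.

\section{Homotopies and proofs of the main results}\label{sec:homology}

\subsection{Simplicial Modules with Symmetries}

\begin{proof}[Proof of Theorem~\ref{mainSimp}]
For $x\in C_nX$ put $hx=\sum_{j=0}^nx(j,0,1,\dots,n)$, which is $0$ for $n=-1$. Then
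\begin{align*}
\del hx&=\sum_{j=0}^n\Big(x-\sum_{i=0}^n(-1)^i\,x(j,0,\dots,\widehat i,\dots,n)\Big),\\
h\del x&=\sum_{i=0}^n\sum_{j\neq i}(-1)^i\,x(j,0,\dots,\widehat i,\dots,n).
\end{align*}
When we add these, the terms with $i\neq j$ cancel. Hence
\[
\del h+h\del=\sum_{j=0}^n\big(1-\sgn(c_j)c_j\big),
\]
where $c_j$ is the permutation with one-line notation $(j,0,\dots,\widehat j,\dots,n)$, of sign $(-1)^j$. Since $c_jc_{j-1}^{-1}$ is the transposition of $j-1$ and $j$, the $c_j$ generate the symmetric group. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{Cubical Modules with order preserving Symmetries}

From now on $X$ is a cubical module. For $i\neq j$ we write $j'$ for the position of the $j$-th variable after the $i$-th has been deleted. So $j'=j-1$ if $i<j$, and $j'=j$ if $i>j$.

Suppose $\trp\in A$. For $1\leq j\leq n$ let $c_j=t_1\cdots t_{j-1}$, and define $a_j=c_j\gamma_j\colon C_nX\to C_{n+1}X$. Explicitly, for $x\in C_nX$,
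\begin{align*}
(c_jx)(u,v_1,\dots,\widehat{v_j},\dots,v_n)&=x(v_1,\dots,v_{j-1},u,v_{j+1},\dots,v_n),\\
(a_jx)(u,v_1,\dots,v_n)&=x(v_1,\dots,v_{j-1},u\vee v_j,v_{j+1},\dots,v_n).
\end{align*}
In $a_jx$, setting $u=0$ gives $x$ and setting $v_j=0$ gives $c_jx$. Setting $u=1$ or $v_j=1$ gives a degenerate element. Substituting for any other $v_i$ commutes with the construction. Thus $\delta_1a_j=1$, $\delta_{j+1}a_j=c_j$, and $\delta_{i+1}a_j=a_{j'}\delta_i$ for $i\neq j$, so that
\[
\del a_j=1-\sgn(c_j)c_j-\sum_{i\neq j}(-1)^{i-1}a_{j'}\delta_i .
\]
Put $a=\sum_{j=1}^na_j$ on $C_nX$ and sum over $j$. For fixed $i$ the index $j'$ runs once through $1,\dots,n-1$, so the last terms add up to $-a\del$. Hence
\begin{equation}\label{eq:a}
\del a+a\del=\sum_{j=1}^n\big(1-\sgn(c_j)c_j\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mainCub} for $A=\{\trp\}$]
The $c_j$ generate the same group as the $t_i$. By \eqref{eq:a}, Lemma~\ref{lem:criterion} applies with $h=a$.
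\end{proof}

\subsection{Cubical Modules with Reversals}

Suppose $\rev\in A$. For $1\leq j\leq n$ define $b_j=(-1)^j(1+r_j)\gamma_j\colon C_nX\to C_{n+1}X$. Explicitly,
\[
(b_jx)(v_1,\dots,v_{j-1},u,v_j,\dots,v_n)=(-1)^j\big(x(\dots,u\vee v_j,\dots)+x(\dots,(1-u)\vee v_j,\dots)\big).
\]
Setting $u=0$ or $u=1$ gives the same result, so $\delta_jb_j=0$. Setting $v_j=1$ gives degenerate elements, and setting $v_j=0$ then shows $\delta_{j+1}b_j=(-1)^j(1+r_j)$. The other variables give $\delta_ib_j=-b_{j-1}\delta_i$ for $i<j$ and $\delta_{i+1}b_j=b_j\delta_i$ for $i>j$. Together,
\begin{equation}\label{eq:bj}
\del b_j=1+r_j-\sum_{i\neq j}(-1)^{i-1}b_{j'}\delta_i .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mainCub} for $A=\{\rev\}$]
We assume only that $2$ is a unit in $R$. The $r_i$ are commuting involutions, so $C_nX$ is the direct sum of the submodules
\[
E_S=\{x\in C_nX\mid r_ix=x\text{ for }i\in S,\ r_ix=-x\text{ for }i\notin S\},\qquad S\subseteq\{1,\dots,n\}.
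\]
Every $1-\sgn(t)t$ preserves the $E_S$ and vanishes on $E_\emptyset$, while $1+r_j$ acts on $E_S$ as $2$ for $j\in S$. Hence $\Gamma^A_nX=\bigoplus_{S\neq\emptyset}E_S$. Define $H=\frac12b_{\min S}$ on $E_S$ for $S\neq\emptyset$. Its values lie in $\Gamma^A_{n+1}X$, because of the factor $1+r_j$ in $b_j$.

Let $x\in E_S$ and $j=\min S$. We have $\delta_ir_i=-\delta_i$ and $\delta_ir_k=r_{k'}\delta_i$ for $k\neq i$. So $\delta_ix=0$ if $i\in S$. If $i\notin S$, then $\delta_ix\in E_{S'}$, where $S'=\{k'\mid k\in S\}$ has minimum $j'$. Therefore $\Gamma^A_*X$ is a sub-complex and $H\del x=\frac12\sum_{i\neq j}(-1)^{i-1}b_{j'}\delta_ix$. By \eqref{eq:bj},
\[
\del Hx+H\del x=\tfrac12(1+r_j)x=x .
\]
So $H$ is a contraction of $\Gamma^A_*X$.
\end{proof}

\subsection{Cubical Modules with hyperoctahedral Symmetry}

\begin{proof}[Proof of Theorem~\ref{mainCub} for $A=\{\rev,\trp\}$]
Put $b=\sum_{j=1}^nb_j$ on $C_nX$. Summing \eqref{eq:bj} over $j$, as in the derivation of \eqref{eq:a}, gives
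\[
\del b+b\del=\sum_{j=1}^n\big(1-\sgn(r_j)r_j\big).
\]
Add this to \eqref{eq:a}. The $c_j$ and the $r_j$ together generate all $A$-symmetries, so Lemma~\ref{lem:criterion} applies with $h=a+b$.
\end{proof}

\end{document}
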